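\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\I}{\mathcal I}
\newcommand{\Se}{\mathcal S_\epsilon}
\newcommand{\Z}{\mathbf Z}

\title{A short proof of Sommers' theorems on $B$-stable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Sommers: the Weyl group can move the
minimal roots of a $B$-stable ideal into the set of simple roots, and the
strictly positive ideals are counted by a product formula. The first is deduced
from one lemma on sums of roots, without the affine Weyl group. The second then
follows from the diamond lemma and Burnside's lemma. The same argument counts
ideals by the conjugacy class of their minimal roots.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Borel subgroup $B$ of a complex simple algebraic group. A $B$-stable
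subspace of the nilradical of its Lie algebra is a sum of root spaces, and the
sets of roots that occur are the upper order ideals of the poset of positive
roots.

Sommers \cite{So} proved two basic theorems about these ideals. One says that the
minimal roots of an ideal are conjugate to a set of simple roots. The other
counts the ideals that contain no simple root. He derived both from an explicit
description of certain elements of the affine Weyl group.

In this note the first theorem is proved directly, in less than a page, from
textbook facts about finite root systems. It is then used to shorten the proof of
the second. Neither proof uses the classification of root systems or any earlier
result about ideals.

\section{Statement of results}

Let $\Phi$ be a reduced irreducible root system of rank $n$ spanning a Euclidean
space $V$. Write $\Pi\subset\Phi^+$ for the simple and positive roots, $\theta$
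for the highest root, $W$ for the Weyl group, $h$ for the Coxeter number and
$m_1,\dots,m_n$ for the exponents. For a set $\Gamma$ of roots, $W_\Gamma$ is the
group generated by their reflections. We write $x\preceq y$ if $y-x$ is a sum,
possibly empty, of simple roots.

An {\bf ideal} is an upward closed subset $\I$ of $\Phi^+$. It is {\bf strictly
positive} if it contains no simple root. Let $\I_{min}$ be the set of minimal
elements of $\I$, and $\I_{max}$ the set of maximal elements of
$\Phi^+\setminus\I$. Both are {\bf antichains}, that is, sets of pairwise
incomparable positive roots.

The following are the two main theorems of \cite{So}. The case $t=h+1$ of the
second is due to Cellini and Papi \cite{CP}.

\begin{mainthm}\label{A}
Every antichain is $W$-conjugate to a subset of $\Pi$. In particular this holds
for $\I_{min}$ and $\I_{max}$, for every ideal $\I$.
\end{mainthm}

\begin{mainthm}\label{B}
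The number
$$\frac{1}{|W|}\prod_{i=1}^n(t+m_i)$$
counts the strictly positive ideals when $t=h-1$, and all ideals when $t=h+1$.
\end{mainthm}

We also recover the refinement that concludes \cite{So}. For $J\subset\Pi$, let
$V^J$ be the fixed space of $W_J$ and $N(W_J)$ its normalizer in $W$. Let $p^J$
be the characteristic polynomial of the arrangement cut out on $V^J$ by the
reflecting hyperplanes not containing $V^J$.

\begin{mainthm}\label{C}
The number $p^J(t)/[N(W_J):W_J]$ counts the ideals with $\I_{min}$ conjugate to
$J$ when $t=h+1$, and the strictly positive ideals with $\I_{max}$ conjugate to
$J$ when $t=h-1$.
\end{mainthm}

Sommers' proof of Theorem \ref{A} attaches an alcove to each ideal by verifying
Shi's inequalities \cite{Sh1} and determines its walls. It then moves a certain
simplex onto a dilated alcove and applies a divisibility criterion involving the
coefficients of $\theta$. Panyushev \cite[\S2]{Pa} proved the case of an antichain
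with $n$ elements, which is the essential one, also through the affine Weyl
group. Ringel \cite{Ri} studied large antichains by decomposing $\Phi^+$ into
chains, type by type. Like him, we use that the roots of heights one and two are
the vertices and edges of the Dynkin diagram. Our main observation is that the
linear form equal to $1$ on an antichain takes positive half-integer values on
the positive roots in its span. This forces the antichain into those two heights
at once.

Athanasiadis \cite{At1} and Panyushev \cite{Pa} obtained Theorem \ref{B} by
another route. They combine Shi's bijection \cite{Sh2} between ideals and
dominant regions with Zaslavsky's theorem and the characteristic polynomial of
the Catalan arrangement. We keep the outline of \cite{CP} and \cite{So}, passing
from ideals to alcoves to orbits on a finite torus, but shorten each step. The
extremal alcove of an ideal is never computed, because a rank two argument shows
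that it is unique. A translation takes the place of the element that moves the
simplex. Finally, Theorem \ref{A} takes the place of the fact that $h\pm1$ is
prime to the coefficients of $\theta$.

Several of the tools are borrowed. The rank two argument is the convergence
argument for the numbers game, in the form used by Gashi, Schedler and Speyer
\cite[\S3]{GSS}. The passage to the coweight lattice follows \cite{At1}. The count
of orbits is modelled on Haiman \cite[\S7]{Ha} and Sommers \cite{So1}. Lemma
\ref{nonempty} is due to Shi \cite{Sh2} (see also \cite{At2}), and is reproved
here. Gordan's theorem is combined with cancellation in sums of roots, for a
related purpose, by Oh \cite{Oh}.

\section{A lemma on roots}

We use four standard facts \cite[Ch.~V, \S4 and Ch.~VI, \S1]{Bo}.
\begin{itemize}
\item[(R1)] If two roots have positive inner product, their difference is a root
or zero.
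\item[(R2)] If $\Psi\subset\Phi$ is a root subsystem, then $\Psi\cap\Phi^+$ is a
positive system of $\Psi$. Its base consists of those of its elements that are
not the sum of two others. The sum of its coroots has inner product $2$ with each
element of the base.
\item[(R3)] A Dynkin diagram is a forest, and a sum of two simple roots is a root
only if they are joined by an edge. (A multiple bond counts as one edge.)
\item[(R4)] If $U$ is a subspace spanned by roots, then every base of
$\Phi\cap U$ is $W$-conjugate to a subset of $\Pi$.
\end{itemize}

\begin{lem}\label{compare}
Let $\beta_1,\dots,\beta_k$ and $\gamma_1,\dots,\gamma_m$ be positive roots,
repetitions allowed, with $k\ge m$ and $k\ge1$. If
$\sum\beta_i\preceq\sum\gamma_j$, then $\beta_i\preceq\gamma_j$ for some $i$ and
$j$.
\end{lem}

\begin{proof}
We use induction on the height of $x=\sum\gamma_j$. Write
$x=\sum\beta_i+\sum\alpha_l$ with $\alpha_l\in\Pi$. Since $k\geq1$, we have
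$(x,x)>0$. Pairing the two expressions for $x$, we see that some $\gamma_j$ has
positive inner product with some $\alpha_l$ or some $\beta_i$. Now apply (R1).

In the first case $\gamma_j-\alpha_l$ is a positive root or zero. Replace
$\gamma_j$ by it, discarding it if it is zero. The hypotheses persist, and the
conclusion for the new lists implies the conclusion for the old ones.

In the second case either $\beta_i\preceq\gamma_j$, as desired, or
$\gamma_j\prec\beta_i$. If $\gamma_j\prec\beta_i$, delete both roots. The
inequality between the sums becomes strict, so the second list is still nonempty.
Hence $k-1\ge m-1\ge1$, and induction applies.
\end{proof}

\section{The minimal roots of an ideal}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma$ be an antichain, $U$ its span, and $\Delta$ the base of $\Phi\cap U$
contained in $\Phi^+$. By (R4) it suffices to prove that $\Gamma=\Delta$.

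Suppose that $\sum_{\gamma\in\Gamma}c_\gamma\gamma\succeq0$, where the $c_\gamma$
are integers, not all zero. Then $\sum c_\gamma>0$. Otherwise Lemma \ref{compare}
would apply to
$$\sum_{c_\gamma<0}|c_\gamma|\,\gamma\ \preceq\ \sum_{c_\gamma>0}c_\gamma\,\gamma$$
and produce two distinct comparable elements of $\Gamma$. Applying this to a
linear relation and to its negative shows that $\Gamma$ is linearly independent.
So there is a linear form $\ell$ on $U$ equal to $1$ on $\Gamma$. Each root in $U$
has a positive multiple in $\Z\Gamma$, so the same observation shows that
$\ell>0$ on $\Phi^+\cap U$.

Next consider the root subsystem $\Psi=\Phi\cap\Z\Gamma$. On $\Psi\cap\Phi^+$ the
values of $\ell$ are positive integers, so no element of $\Gamma$ is a sum of two
elements of $\Psi\cap\Phi^+$. As $\Gamma$ spans $U$, it is the base of $\Psi$, by
(R2). Again by (R2), $2\ell$ is the inner product with a sum of coroots. Therefore
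$2\ell$ is an integer on every root in $U$, and so
$$\ell(\alpha)\ge\tfrac12\qquad\text{for all }\alpha\in\Delta.$$

An element of $\Gamma\setminus\Delta$ is a sum of at least two elements of
$\Delta$, and $\ell$ equals $1$ on it. So it is a sum of exactly two, and both
have $\ell=\frac12$ and hence lie outside $\Gamma$. By (R3), the Dynkin diagram
of $\Delta\setminus\Gamma$ thus has at least $|\Gamma\setminus\Delta|$ edges. But
$|\Gamma\setminus\Delta|=|\Delta\setminus\Gamma|$, since $\Gamma$ and $\Delta$
are bases of $U$. A nonempty forest has fewer edges than vertices, so
$\Delta\setminus\Gamma$ is empty and $\Gamma=\Delta$.
\end{proof}

\section{Ideals and alcoves}

Regard each root as a function on $V$, by $\alpha(v)=(\alpha,v)$. The {\bf affine
roots} are the functions $\alpha+k$ with $\alpha\in\Phi$ and $k\in\Z$. Their zero
hyperplanes cut $V$ into open simplices, the alcoves. By the {\bf walls} of an
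alcove we mean the $n+1$ affine roots that are positive on it and vanish on one
of its facets. The fundamental alcove $A$ has walls $a_0=1-\theta$ and
$a_i=\alpha_i$, where $\Pi=\{\alpha_1,\dots,\alpha_n\}$. An alcove is {\bf
dominant} if it lies in the chamber $C$ on which all simple roots are positive.

Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and put
$f=[P^\vee:Q^\vee]$. The following facts are standard
\cite[Ch.~V, \S3 and Ch.~VI, \S2]{Bo}.
\begin{itemize}
\item[(A1)] The group $W\ltimes Q^\vee$ is simply transitive on alcoves. Each of
its orbits on $V$ meets $\bar A$ exactly once. The stabilizer of a point of
$\bar A$ is generated by the reflections in the $a_i$ that vanish there.
\item[(A2)] The group $W\ltimes P^\vee$ also permutes the affine roots. So each
alcove is $wA$ for exactly $f$ of its elements $w$.
\item[(A3)] An affine root that is positive on an alcove is a nonnegative integer
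combination of the walls of that alcove.
\end{itemize}

For an ideal $\I$, define the open convex set
$$R_\I=\{v\in C\mid \beta(v)>1\text{ for }\beta\in\I,\ \
\gamma(v)<1\text{ for }\gamma\in\Phi^+\setminus\I\}.$$
Each dominant alcove lies in exactly one $R_\I$, because $\alpha\prec\beta$
implies $\alpha<\beta$ on $C$.

\begin{lem}\label{nonempty}
For every ideal $\I$, the set $R_\I$ is nonempty.
\end{lem}

\begin{proof}
It is enough to find a vector having positive inner product with all simple roots
and with all differences $\beta-\gamma$, where $\beta\in\I$ and
$\gamma\in\Phi^+\setminus\I$. A suitable positive multiple of it then lies in
$R_\I$. Gordan's theorem \cite[\S7.8]{Sc} says that finitely many lattice vectors
lie in an open linear half-space unless some nonempty sum of them, with
repetitions, is zero. A relation
$\sum_{i=1}^k(\beta_i-\gamma_i)+\sum\alpha_l=0$ of this kind must have $k\ge1$.
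Lemma \ref{compare} then gives $\beta_i\preceq\gamma_j$ for some $i,j$, which is
impossible since $\I$ is an ideal.
\end{proof}

To treat the two counts together, fix $\epsilon=\pm1$ and put $t=h+\epsilon$. Let
$\Se$ be the set of all ideals if $\epsilon=1$, and the set of strictly positive
ideals if $\epsilon=-1$. For an affine root $a$, put
$$d(a)=-\epsilon\,a(0).$$
A {\bf move} takes an alcove to its neighbor across a wall $a$ with $d(a)\ge2$.
Thus moves go toward the origin if $\epsilon=1$, and away from it if
$\epsilon=-1$. An alcove is {\bf terminal} if it admits no move, that is, if
$d\le1$ on all its walls.

\begin{lem}\label{polygon}
Let $a\ne b$ be walls of an alcove $D$, with $d(a)\ge1$ and $d(b)\ge2$. Then they
vanish on a common face $F$ of codimension two. Walk around $F$ from $D$ to the
opposite alcove, crossing $b$ first. The last step crosses $a$, and every other
step is a move.
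\end{lem}

\begin{proof}
If $n=1$, then $a+b=1$, which contradicts the hypothesis on $d$. So $n\ge2$, and
the two facets meet in a face $F$ of codimension two. The alcoves around $F$ are
arranged like the chambers of a dihedral group. The walk therefore crosses each
hyperplane containing $F$ once, leaving the side on which $D$ lies, and it
crosses that of $a$ last. By (A3), the wall crossed at any other step is $pa+qb$
with integers $p\ge0$ and $q\ge1$, and $d(pa+qb)\ge2$.
\end{proof}

\begin{prop}\label{terminal}
If $\I\in\Se$, then $R_\I$ contains exactly one terminal alcove $D_\I$. There are
no other dominant terminal alcoves.
\end{prop}

\begin{proof}
Let $\I\in\Se$. A move crosses no hyperplane $\alpha=0$ or $\alpha=\pm1$, so it
never leaves $R_\I$. Conversely, the hyperplane between two adjacent alcoves of
$R_\I$ meets $R_\I$, so it is $\alpha=k$ with $\alpha\in\Phi^+$ and $k\ge2$. One
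of the two alcoves is therefore obtained from the other by a move.

If $\epsilon=1$, each move lowers the number of hyperplanes separating the alcove
from $A$. If $\epsilon=-1$, each move raises this number, but $R_\I$ is bounded
because $0<\alpha<1$ on it for all $\alpha\in\Pi$. In both cases, the sequences of
moves from a given alcove $D\subset R_\I$ have bounded length.

We show, by induction on the greatest such length, that all maximal sequences
from $D$ end at the same alcove $\tau(D)$. (This is Newman's diamond lemma
\cite{Ne}.) Suppose two different moves take $D$ to $D'$ and $D''$. Lemma
\ref{polygon}, applied in both directions around the face, shows that further
moves take $D'$ and $D''$ to a common alcove. So $\tau(D')=\tau(D'')$, as
required.

It follows that $\tau$ agrees on adjacent alcoves of $R_\I$. Since $R_\I$ is
convex, $\tau$ is constant on the alcoves of $R_\I$, and by Lemma \ref{nonempty}
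there is at least one such alcove. A terminal alcove $D$ has $\tau(D)=D$, so the
first assertion is proved.

Finally, suppose that $\epsilon=-1$ and that an ideal $\I$ contains a simple root
$\alpha$. Let $\omega$ be the fundamental coweight dual to $\alpha$, and let
$D\subset R_\I$ be an alcove. As $D$ is bounded, one of its walls $k-\gamma$
decreases in the direction $\omega$. Then $\gamma\succeq\alpha$, so $\gamma\in\I$
and $k>\gamma>1$ on $D$. Thus $d(k-\gamma)=k\ge2$, and $D$ is not terminal.
\end{proof}

The walls of $D_\I$ with $d=1$ have the form $\epsilon(\gamma-1)$. Let
$\Gamma_\I$ be the set of roots $\gamma$ that occur. They are positive, since
$D_\I$ is dominant. Crossing such a wall leads to a dominant alcove whose ideal is
$\I\setminus\{\gamma\}$ if $\epsilon=1$, and $\I\cup\{\gamma\}$ if $\epsilon=-1$.
Hence
\begin{equation}\label{incl}
\Gamma_\I\subset\I_{min}\quad(\epsilon=1),\qquad\qquad
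\Gamma_\I\subset\I_{max}\quad(\epsilon=-1).
\end{equation}
In particular, $\Gamma_\I$ is an antichain.

\section{Counting ideals}

The group $W$ acts on $M=P^\vee/tQ^\vee$, which has $ft^n$ elements.

\begin{prop}\label{orbits}
There is an $f$-to-one map from the set of $W$-orbits on $M$ onto $\Se$. The
stabilizers in an orbit that maps to $\I$ are the conjugates of $W_{\Gamma_\I}$.
\end{prop}

\begin{proof}
Let $\lambda\in P^\vee$. The elements $w\in W\ltimes P^\vee$ with $w(\lambda)=0$
form a right coset of $W$, so exactly one of them makes $wA$ dominant. Call this
alcove $D(\lambda)$. By (A2), the map $\lambda\mapsto D(\lambda)$ is $f$-to-one
onto the dominant alcoves.

The walls of $D(\lambda)$ are the functions $a_i\circ w^{-1}$, whose values at the
origin are $a_i(\lambda)$. Let $\rho^\vee\in P^\vee$ be the point where every
simple root equals $1$, so that $\theta(\rho^\vee)=h-1$. Put
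$\mu=\rho^\vee+\epsilon\lambda$. Then
\begin{equation}\label{shift}
1-d(a_i\circ w^{-1})=1+\epsilon\,a_i(\lambda)=
\begin{cases}\alpha_i(\mu)&\text{if }i\ge1,\\ t-\theta(\mu)&\text{if }i=0.\end{cases}
\end{equation}
So $D(\lambda)$ is terminal exactly when $\mu\in t\bar A$. With Proposition
\ref{terminal}, this gives an $f$-to-one map from $P^\vee\cap t\bar A$ onto $\Se$.

By (A1), rescaled by $t$, the set $P^\vee\cap t\bar A$ is a set of
representatives for the $W$-orbits on $M$. Moreover, the stabilizer in $W$ of the
class of $\mu$ is generated by the reflections in the linear parts of those $a_i$
for which \eqref{shift} vanishes. If $D(\lambda)=D_\I$, the linear part of $w$
carries these roots onto $\epsilon\Gamma_\I$.
\end{proof}

A subgroup of $W$ is {\bf parabolic} if it is conjugate to $W_J$ for some
$J\subset\Pi$. Recall that the pointwise stabilizer of any subspace of $V$ is
parabolic, and that a parabolic subgroup is the pointwise stabilizer of its fixed
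space \cite[Ch.~V, \S3.3]{Bo}. We also use the formula of Shephard and Todd, proved
uniformly by Solomon \cite{Sol}:
\begin{equation}\label{ST}
\sum_{w\in W}t^{\dim V^w}=\prod_{i=1}^n(t+m_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
For $\alpha\in\Pi$ and $\mu\in P^\vee$, the vector
$\mu-s_\alpha\mu=\alpha(\mu)\alpha^\vee$ lies in $tQ^\vee$ exactly when $t$
divides $\alpha(\mu)$. The simple roots are free integer coordinates on $P^\vee$,
so the points of $M$ fixed by $W_J$ form a subgroup of index $t^{|J|}$. Hence
\begin{equation}\label{fixed}
|M^P|=f\,t^{\dim V^P}\qquad\text{for every parabolic subgroup }P.
\end{equation}

By Proposition \ref{orbits} and Theorem \ref{A}, the stabilizer of each point of
$M$ is parabolic. Given $w\in W$, let $P$ be the pointwise stabilizer of $V^w$.
Then $w\in P$ and $V^P=V^w$, and every parabolic subgroup containing $w$ contains
$P$. So $M^w=M^P$, and $|M^w|=ft^{\dim V^w}$ by \eqref{fixed}. Proposition
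\ref{orbits}, Burnside's lemma and \eqref{ST} now give
$$f\,|\Se|=\frac1{|W|}\sum_{w\in W}|M^w|=\frac f{|W|}\prod_{i=1}^n(t+m_i).\qedhere$$
\end{proof}

\section{Counting ideals by their minimal roots}

\begin{lem}\label{equal}
The inclusions \eqref{incl} are equalities.
\end{lem}

\begin{proof}
Let $\gamma$ belong to the right-hand side, and put $a=\epsilon(\gamma-1)$.
Removing $\gamma$ from $\I$ (if $\epsilon=1$) or adding it (if $\epsilon=-1$)
gives an ideal $\I'$, and $R_{\I'}$ is nonempty by Lemma \ref{nonempty}. A generic
segment from $R_\I$ to $R_{\I'}$ leaves $R_\I$ through the hyperplane $\gamma=1$.
So some alcove of $R_\I$ has $a$ as a wall. If this alcove is not terminal, Lemma
\ref{polygon} gives a nonempty sequence of moves to another alcove having $a$ as a
wall. Repeating this, we arrive at $D_\I$. Thus $\gamma\in\Gamma_\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
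Let $X$ and $Y$ run over the intersections of reflecting hyperplanes. These are
the fixed spaces of the parabolic subgroups. Let $n_Y$ be the number of points of
$M$ whose stabilizer is the pointwise stabilizer of $Y$. All stabilizers are
parabolic, so \eqref{fixed} reads
$$\sum_{Y\subset X}n_Y=f\,t^{\dim X}.$$
By M\"obius inversion and the definition of the characteristic polynomial,
exactly $f\,p^J(t)$ points have stabilizer $W_J$. Each orbit that contains such a
point contains $[N(W_J):W_J]$ of them. By Proposition \ref{orbits}, there are
therefore $p^J(t)/[N(W_J):W_J]$ ideals $\I\in\Se$ with $W_{\Gamma_\I}$ conjugate
to $W_J$.

By Theorem \ref{A}, $\Gamma_\I$ is a base of the root system of $W_{\Gamma_\I}$.
Any two bases of a root system are conjugate under its Weyl group, so
$W_{\Gamma_\I}$ is conjugate to $W_J$ exactly when $\Gamma_\I$ is conjugate to
$J$. Lemma \ref{equal} completes the proof.
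\end{proof}

\begin{thebibliography}{GSS}

\bibitem[At1]{At1} C.~A. Athanasiadis, \emph{Generalized Catalan numbers, Weyl
groups and arrangements of hyperplanes}, Bull. London Math. Soc. \textbf{36}
(2004), 294--302.

\bibitem[At2]{At2} C.~A. Athanasiadis, \emph{On a refinement of the generalized
Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. \textbf{357} (2005),
179--196.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5
et 6}, Hermann, Paris, 1968.

\bibitem[CP]{CP} P.~Cellini and P.~Papi, \emph{ad-nilpotent ideals of a Borel
subalgebra}, J. Algebra \textbf{225} (2000), 130--141; \emph{II}, J. Algebra
\textbf{258} (2002), 112--121.

\bibitem[GSS]{GSS} Q.~R. Gashi, T.~Schedler and D.~E. Speyer, \emph{Looping of the
numbers game and the alcoved hypercube}, arXiv:0909.5324.

\bibitem[Ha]{Ha} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal
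invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem[Ne]{Ne} M.~H.~A. Newman, \emph{On theories with a combinatorial
definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

\bibitem[Oh]{Oh} S.~Oh, \emph{Height one alcoved polyhedra and semiacyclic sets of
roots}, arXiv:2612.11959.

\bibitem[Pa]{Pa} D.~I. Panyushev, \emph{ad-nilpotent ideals of a Borel subalgebra:
generators and duality}, J. Algebra \textbf{274} (2004), 822--846.

\bibitem[Ri]{Ri} C.~M. Ringel, \emph{The root posets and their rich antichains},
arXiv:1306.1593.

\bibitem[Sc]{Sc} A.~Schrijver, \emph{Theory of linear and integer programming},
Wiley, Chichester, 1986.

\bibitem[Sh1]{Sh1} J.-Y. Shi, \emph{Alcoves corresponding to an affine Weyl
group} and \emph{Sign types corresponding to an affine Weyl group}, J. London
Math. Soc. \textbf{35} (1987), 42--55 and 56--74.

\bibitem[Sh2]{Sh2} J.-Y. Shi, \emph{The number of $\oplus$-sign types}, Quart. J.
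Math. Oxford \textbf{48} (1997), 93--105.

\bibitem[Sol]{Sol} L.~Solomon, \emph{Invariants of finite reflection groups},
Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem[So1]{So1} E.~Sommers, \emph{A family of affine Weyl group
representations}, Transform. Groups \textbf{2} (1997), 375--390.

\bibitem[So2]{So} E.~Sommers, \emph{$B$-stable ideals in the nilradical of a Borel
subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472; arXiv:math/0303182.

\end{thebibliography}

\end{document}
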